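# Short Positive Products and Positive Submatrices in Primitive Sets of Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A finite set of nonnegative $n\times n$ matrices is primitive when some product of its members is entrywise positive. Blondel, Jungers and Olshevsky proved that, if no member has a zero row or column, there is such a product of length $O(n^3)$. They conjectured that $O(n^2)$ suffices.

We strengthen their theorem in two ways. First, for every $k\le n$, some product of length $n^{2+o(1)}\sqrt k$ has a positive $k\times k$ submatrix. Second, if one member has rank at most $r$, there is a positive product of length $O(nr^{3/2}\sqrt{\log 2r})$, while length $(r-1)(n-r+1)$ can be necessary. This proves the conjecture whenever one member has rank at most $n^{2/3}(\log n)^{-1/3}$, or has at least $n^{1/3}(\log n)^{4/3}$ positive entries in every row and column. The full conjecture remains open.

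## 1 Introduction

A finite set $\mathcal M$ of nonnegative $n\times n$ matrices is *primitive* if some product of its members, with repetitions allowed, has only positive entries [9]. We write $l(\mathcal M)$ for the least length of such a product. The notion arises in the computation of Lyapunov exponents, in consensus problems and in reachability for switched systems; see [3].

For a single matrix, Wielandt's theorem gives $l(\mathcal M)\le n^2-2n+2$. For general sets the worst case is $3^{n/3+o(n)}$ [6]. Between these lies the class $\mathcal P$ of matrices with no zero row and no zero column. Blondel, Jungers and Olshevsky [3] showed that a primitive set $\mathcal M\subset\mathcal P$ satisfies
$$l(\mathcal M)\le 2f(n)+n-1,$$
where $f(n)$ is any bound on the length of shortest reset words of synchronizing $n$-state automata. This gives $l(\mathcal M)=O(n^3)$, and they conjectured that $l(\mathcal M)=O(n^2)$.

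In this paper we use a property that general synchronizing automata lack: in a primitive set, one index can be sent to several indices by the same product.

### 1.1 Our results

Let $\mathcal M\subset\mathcal P$ be primitive. All implied constants are absolute, and $\log$ has base 2.

1. In Section 2 we prove that, for $2\le k\le n$, some product of length at most
$$2^{O(\sqrt{\log k})}\,n^2\sqrt k\,\log n$$
has a positive $k\times k$ submatrix (Theorem 2). No further hypothesis is needed.

2. In Section 3 we prove that, if one matrix of $\mathcal M$ has rank at most $r$, then
$$l(\mathcal M)=O\bigl(nr^{3/2}\sqrt\lambda\bigr),\qquad \lambda=\min\{\log 2r,\ n/r\}$$
(Theorem 9). The rank can be replaced by a covering number that depends only on the zero pattern.

3. We also construct sets in which one matrix has rank at most $r$ and $l(\mathcal M)\ge(r-1)(n-r+1)$. For $r\le n/2$, the bound in item 2 is therefore optimal up to a factor $O(\sqrt{r\log 2r})$.

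We do not prove the quadratic conjecture in full. In the unrestricted case $r=n$, item 2 gives $O(n^{5/2})$.

### 1.2 Implications of our results

Item 2 settles the conjecture as soon as a single matrix of the set has moderately low rank or is moderately dense (Corollary 11). Nothing further is required of the other matrices.

Our bounds on columns use only primitivity and the absence of zero rows, so they apply to every primitive set of stochastic matrices. A stochastic product with a positive column strictly contracts the spread $\max_i x_i-\min_i x_i$. The bounds therefore limit the period of a switching law that drives such a system to consensus.

### 1.3 Related work

A cubic bound was also found by Voynov [14]. Later bounds on $f(n)$ by Szykuła [12], Shitov [10], and most recently Wang and Dong [15] lower the leading constant; the last gives $l(\mathcal M)\le0.222n^3$ for large $n$. Gerencsér, Gusev and Jungers [6] proved a quadratic bound when every matrix has total support.

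Catalano, Azfar, Charlier and Jungers [4] studied the shortest product with $k$ positive entries in some row or in some column. Their closed-form bound has order $nk^3$ for $k\le\sqrt n$ and order $n^2k$ for larger $k$. Item 1 has a stronger conclusion, and its bound is smaller once $k\ge n^{2/5+\varepsilon}$.

Automata with a letter of small rank $r$ were considered by Pin [8] and by Berlinkov and Szykuła [2]. The latter obtain reset words of length $O(nr^3)$, which is quadratic for $r=O(n^{1/3})$; see also [13]. For primitive sets, item 2 extends this range to nearly $n^{2/3}$.

We borrow several ideas.

- The passage from matrices to maps, and the joining of a column to a row, come from [3].
- Lowering the rank with words of the form $wuw$ goes back to [8], and working on the image of a low-rank letter is the method of [2].
- Our use of random words is related to the synchronizing probability function [5, 7] and to the averaging method [11].
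- Counting pairs of indices is classical, and is used for this class in [4].

The main new ingredients are the union bound over all steering choices in Lemma 7 and the nested permutation groups in Lemma 10.

## 2 The general case

Let $V=\{1,\dots,n\}$ with $n\ge2$. A *word* $w$ is a finite, possibly empty, sequence of matrices from $\mathcal M$, and $|w|$ is its length. For $x\in V$, let $xw$ be the support of row $x$ in the corresponding product. Thus $y\in xu$ and $z\in yw$ imply $z\in xuw$. Maps $V\to V$ are also written on the right.

**Definition 1.** A *selection* of $w$ is a map $f:V\to V$ with $xf\in xw$ for every $x$. The *cost* of a map is the least length of a word of which it is a selection. Its *rank* is $|Vf|$.

Costs are subadditive under composition. Each fibre of a selection of $w$ lies in the support of a column of $w$. In particular, a constant map of cost $t$ yields a product of length $t$ with a positive column.

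Our first main result is the following.

**Theorem 2.** *Let $\mathcal M\subset\mathcal P$ be primitive and let $2\le k\le n$. Some product of length at most $2^{O(\sqrt{\log k})}n^2\sqrt k\log n$ has a positive $k\times k$ submatrix.*

The lemmas of this paper, and Corollary 6, are proved under a weaker hypothesis.

**Assumption 1.** The set $\mathcal M$ is primitive, and none of its matrices has a zero row.

Under this assumption every set $xw$ is nonempty. The union of the digraphs of the matrices is strongly connected. Hence words of length at most $t$ lead from any vertex to at least $\min\{n,t+1\}$ vertices, for each integer $t\ge0$.

We first study pairs of vertices that occur in a common row. Put
$$\Gamma_t=\{(y,z):\ y,z\in xw\text{ for some }x\in V\text{ and some }w\text{ with }|w|\le t\}.$$
This relation is reflexive and symmetric, and we regard it as a graph on $V$.

**Lemma 3.**

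(a) *The graph $\Gamma_{n-1}$ is connected.*

(b) *$|\Gamma_t|\ge\min\{n^2,\ n+2t\}$.*

(c) *For $(y,z)\in\Gamma_t$ and any $x\in V$, some word $u$ with $|u|<t+n$ satisfies $y,z\in xu$.*

*Proof.* The relation $\Gamma_{t+1}$ is the union of the diagonal and the sets $yA\times zA$, over $(y,z)\in\Gamma_t$ and $A\in\mathcal M$. If $\Gamma_{t+1}=\Gamma_t$, the sequence is constant from then on, and primitivity gives $\Gamma_t=V\times V$. Otherwise at least two ordered pairs are added. This proves (b).

Suppose $\Gamma_t$ and $\Gamma_{t+1}$ have the same components. Since no row is zero, the description above shows that each matrix sends each component into a single component. The same then holds for every word. A positive word shows that there is only one component. So the number of components falls at each step until it equals one, which proves (a).

For (c), prefix a word of length less than $n$ leading from $x$ to the vertex whose row contains $y$ and $z$. ∎

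We also need a standard fact on transversals; see [1].

**Lemma 4.** *Given at most $m$ subsets of an $m$-element set, each of size at least $K\ge1$, some set of at most $m(1+\ln K)/K$ elements meets them all.*

*Proof.* Take each element independently with probability $(\ln K)/K$, then add one element from each subset that was missed. A subset is missed with probability at most $1/K$, so the expected total is at most the stated bound. ∎

The next lemma produces maps of small rank. The parameter $r$ is needed in Section 3. In this section, $e$ is the identity and $r=n$.

**Lemma 5.** *Let $e$ be a map of rank at most $r$ and cost at most $n$. For every real $\kappa\ge16$, there is a map of rank at most $\kappa$ and cost $O(n+nr^2/\kappa)$.*

*Proof.* Let $S=Ve$. The image of $\Gamma_{n-1}$ under $e$ is a connected graph on $S$. Fix a spanning tree of it. For every $x\in S$ and every tree edge $\{i,j\}$, Lemma 3(c), followed by a word for $e$, gives a word $u$ with
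$$|u|\le3n,\qquad i,j\in xu,\qquad su\cap S\ne\emptyset\ \text{ for all }s\in S.\tag{1}$$

We **claim** that a map $f$ of cost $c$ and rank $m$, where $16\le m\le r$, yields a map of rank at most $m/4$ and cost at most $2c+Cnr^2/m$. Here $C$ is an absolute constant.

Let $Y=Vf$, and let $w_0$ be a word of length $c$ with selection $f$. For a word $w$ ending in $w_0$, put
$$N_w(s)=sw\cap Y,\qquad \varphi_w(s)=\min\{|N_w(s)|,64\}.$$
Every $N_w(s)$ is nonempty. Call an oriented tree edge $(i,j)$ *open* for $w$ if $|N_w(i)|<64$ and $N_w(j)\not\subseteq N_w(i)$.

Set $\eta=m/(32r)$. We build a random word $w$, starting from $w=w_0$. Suppose some oriented edge $(i,j)$ is open with probability at least $\eta$. For each $x\in S$, fix a word $u_x$ as in (1). Fix also a map $g_x:S\to S$ with $sg_x\in su_x$ for all $s$ and with $xg_x=i$. For every $s\in S$,
$$\varphi_{u_xw}(s)\ \ge\ \varphi_w(sg_x)+\mathbf 1[s=x]\,\mathbf 1[(i,j)\text{ is open for }w].$$
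Choose $x$ uniformly from $S$, independently of $w$, and replace $w$ by $u_xw$. By independence,
$$\mathbb E\,\varphi_{u_xw}(s)\ \ge\ \min_{s'\in S}\mathbb E\,\varphi_w(s')+\eta/r .$$
Thus $\min_s\mathbb E\,\varphi_w(s)$ rises by at least $\eta/r$ in each round. It never exceeds 64, so the process stops within $64r/\eta$ rounds.

When it stops, every oriented edge is open with probability less than $\eta$. We can therefore fix an outcome $w$ with at most $2r\eta=m/16$ open oriented edges. Its length is $c+O(nr^2/m)$.

Call $N_w(s)$ *small* if it has fewer than 64 elements. Suppose the two ends of a tree edge carry different sets, at least one of them small. Then the edge is open when oriented away from an end whose set has the least size. Deleting all such edges leaves at most $m/16+1\le m/8$ subtrees. If a subtree carries a small set, all its vertices carry that same set. Hence at most $m/8$ elements meet all the small sets.

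At most $m$ of the sets $N_w(s)$ have $s\in Ye$. By Lemma 4, those among them that are not small are met by at most $m(1+\ln64)/64<m/8$ further elements. So some selection $h$ of $w$ sends $Ye$ into at most $m/4$ vertices. The map $feh$ proves the claim.

Now apply the claim repeatedly, starting from $f_0=e$, until the rank is at most $\kappa$. If no application is needed, the cost is at most $n$. Otherwise let $f_p$ be the last map of rank greater than $\kappa$. Then $f_i$ has rank greater than $4^{p-i}\kappa$ for $i\le p$, and in particular $2^p\le r/\kappa$. The cost of $f_{p+1}$ is at most
$$2^{p+1}n+\sum_{i=0}^p2^{p-i}\frac{Cnr^2}{4^{p-i}\kappa}=O(nr^2/\kappa).\qquad∎$$

Any two vertices are identified by a map of cost less than $n^2$. Indeed, a positive word gives a walk in $V\times V$ from the given pair to the diagonal, and a shortest such walk repeats no pair. Applying Lemma 5 with $\kappa=16\sqrt n$, and then merging the remaining vertices two at a time, gives the following.

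**Corollary 6.** *Some product of length $O(n^{5/2})$ has a positive column.*

In Lemma 5 the vertex $x$ is chosen blindly, which is wasteful when the rank is already small. We would prefer to steer each remaining vertex deliberately. The difficulty is that later steering depends on earlier random choices, so independence is lost. The next lemma avoids this by finding one outcome of the random choices that works for every steering sequence.

**Lemma 7.** *Let $K\ge64$ and $k\ge2$ be integers with $q:=4Kk\le n$. Let $f$ be a map of rank $m$ and cost $c$. Put*
$$s=K(3+\lceil\log n\rceil),\qquad T=c+m(s+1)nq .$$
*Then either some product of length at most $T$ has a column with at least $k$ positive entries, or some map has rank at most $m/\sqrt K$ and cost at most $c+T$.*

*Proof.* Assume the first alternative fails. Then every fibre of every map of cost at most $T$ has fewer than $k$ elements.

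By Lemma 3(b), $|\Gamma_{nq/2}|\ge nq$. So there are a vertex $y$ and a set $Z$ of $q$ vertices with $(y,z)\in\Gamma_{nq/2}$ for all $z\in Z$. We fix the following words, each with a chosen selection:

- for $z\in Z$, a word $v_z$ of length at most $nq$ with $y,z\in yv_z$ (Lemma 3(c)), with a selection that fixes $y$;
- for $x\in V$, a word $p_x$ of length less than $n$, with a selection that sends $x$ to $y$;
- a word $w_0$ of length $c$, with the selection $f$.

For $\mathbf x=(x_i)\in V^m$ and $\mathbf z=(z_{ij})\in Z^{m\times s}$, consider the word
$$w(\mathbf x,\mathbf z)=\bigl(p_{x_1}v_{z_{11}}\cdots v_{z_{1s}}\bigr)\cdots\bigl(p_{x_m}v_{z_{m1}}\cdots v_{z_{ms}}\bigr)\,w_0 .$$
It has length at most $T$. We call the bracketed factors *blocks*. Let $Y=Vf$. The *colour* $\gamma_{ij}\in Y$ is the image of $z_{ij}$ under the composition of the chosen selections of all factors to the right of $v_{z_{ij}}$. Block $i$ is *poor* if $\gamma_{i1},\dots,\gamma_{is}$ take fewer than $K$ values.

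Fix $\mathbf x$. Choose the $z_{ij}$ independently and uniformly from $Z$, and reveal them from right to left. Just before $z_{ij}$ is revealed, the map that defines its colour is already determined, and its fibres have fewer than $k$ elements.

Call position $(i,j)$ a *repeat* if fewer than $K$ colours have so far appeared in block $i$ and $\gamma_{ij}$ is one of them. Given everything revealed earlier, a repeat has probability at most $Kk/q=1/4$. A poor block contains at least $s-K$ repeats. Given all blocks to its right, a block is therefore poor with probability at most
$$2^s\,4^{-(s-K)}=2^{2K-s}\le(2n)^{-K}.$$
It follows that more than $m/K$ blocks are poor with probability less than $2^m(2n)^{-m}=n^{-m}$. There are only $n^m$ sequences $\mathbf x$. Hence we can fix $\mathbf z$ such that, **for every** $\mathbf x$, at most $m/K$ blocks are poor.

Write $Y=\{a_1,\dots,a_m\}$. Define $x_1,\dots,x_m$ in order, taking $x_i$ to be the image of $a_i$ under the chosen selections of the first $i-1$ blocks. Let $w=w(\mathbf x,\mathbf z)$. Along $w$, the vertex $a_i$ can reach $y$ at the end of $p_{x_i}$. It can return to $y$ after each of the next $j-1$ factors, and then go to $z_{ij}$. Thus $\gamma_{ij}\in a_iw$ for all $j$.

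All the sets $a_iw\cap Y$ are nonempty, and all but at most $m/K$ of them have at least $K$ elements. By Lemma 4, they are all met by a set of size at most
$$\frac{m(2+\ln K)}{K}\le\frac m{\sqrt K}.$$
Choose a selection $h$ of $w$ that sends $Y$ into this set. The map $fh$ has the required rank and cost. ∎

*Proof of Theorem 2.* We first find a column with at least $k$ positive entries. Put $K=64\cdot2^{\lceil\sqrt{\log k}\rceil}$. If $4Kk>n$, Corollary 6 gives a positive column at length $O(n^2\sqrt{Kk})$, which suffices.

Otherwise, Lemma 5 gives a map of rank at most $16n/\sqrt k$ and cost $O(n^2\sqrt k)$. Apply Lemma 7 repeatedly, stopping if its first alternative occurs. Each round divides the rank by at least $\sqrt K$ and replaces the cost $c$ by at most
$$2c+O(K^2n^2\sqrt k\log n).$$
After $\lceil(8+\log k)/\log K\rceil=O(\sqrt{\log k})$ rounds, the rank is at most $n/k$, so some fibre has at least $k$ elements. Whether or not we stop early, we obtain a product $P$ within the stated length whose column $i$, say, has at least $k$ positive entries.

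The set of transposes also satisfies Assumption 1. Hence some product $P'$ of $\mathcal M$, within the same length, has at least $k$ positive entries in some row $j$. Take a product $D$ of length less than $n$ with $D_{ij}>0$. Then $PDP'$ has a positive $k\times k$ submatrix. ∎

## 3 Sets containing a matrix of low rank

We now return to fully positive products. The relevant measure of rank is combinatorial.

**Definition 8.** For a nonnegative matrix $A$ with no zero row, $\operatorname{cov}(A)$ is the least number of columns whose sum is a positive vector. Equivalently, it is the least rank of a selection of $A$.

Columns that form a basis of the column space cannot all vanish in the same row. Therefore
$$\operatorname{cov}(A)\le\operatorname{rank}A.\tag{2}$$
If every row of $A$ has at least $d$ positive entries, Lemma 4 gives
$$\operatorname{cov}(A)\le n(1+\ln d)/d.\tag{3}$$

Our second main result is the following.

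**Theorem 9.** *Let $\mathcal M\subset\mathcal P$ be primitive and let $1\le r\le n$ be an integer. Suppose that there are products $A$ and $B$, each of length at most $n/r$, with $\operatorname{cov}(A)\le r$ and $\operatorname{cov}(B^{T})\le r$. Then*
$$l(\mathcal M)=O\bigl(nr^{3/2}\sqrt\lambda\bigr),\qquad\lambda=\min\{\log2r,\ n/r\}.$$
*By (2), the hypothesis holds whenever some matrix of $\mathcal M$ has rank at most $r$.*

### 3.1 Merging two vertices

Let $e$ be a cheap map of rank $r$. Its image contains $r^2$ pairs, and passing from one useful pair to the next may cost about $n$. This suggests a cost of order $nr^2$ for merging two vertices. We save almost a factor $r$ by showing that expensive moves are rarely needed.

**Lemma 10.** *Let $e$ be a map of rank at most $r$ and cost at most $n/r$, and put $J=\lceil\log2r\rceil$. Any two vertices are identified by a map of cost at most $(4J+1)nr$.*

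*Proof.* Put $\tau_j=2^jn/r$, so that $\tau_J\ge2n$. We define maps $e_0,\dots,e_J$, starting with $e_0=e$. For $j\ge1$, let $e_j$ have the least rank among all maps
$$e_{j-1}\,g_1\,e_{j-1}\cdots g_p\,e_{j-1},\qquad p\ge0,\quad\operatorname{cost}(g_i)\le\tau_j .\tag{4}$$
No bound is placed on $p$. Write $S_j=Ve_j$, and note that $S_j\subseteq S_{j-1}$.

Let $j\ge1$, and let $g$ have cost at most $\tau_j$. The map $e_jge_j$ again has the form (4). By minimality its rank is $|S_j|$, so $ge_j$ permutes $S_j$. The products of these permutations form a group $G_j$ acting on $S_j$. This is the usual group attached to an element of least rank in a finite transformation semigroup. Let $G_0$ be the trivial group on $S_0$.

*The map $e_J$ is constant.* Otherwise, by Lemma 3(a), some $(y,z)\in\Gamma_{n-1}$ has $ye_J\ne ze_J$. Take $x\in S_J$ and a word $u$ of length less than $2n$ with $y,z\in xu$. Choose selections $g,g'$ of $u$ that agree outside $x$, with $xg=y$ and $xg'=z$. Then $ge_J$ and $g'e_J$ induce permutations of $S_J$ that differ at exactly one point. This is impossible.

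*The groups have few orbits.* Let $1\le j<J$, let $O$ be an orbit of $G_j$, and fix $x\in O$. Suppose $y\in xu$ with $|u|\le\tau_j$. Some selection $g$ of $u$ sends $x$ to $y$, and so $ye_j=xge_j\in O$. Hence the preimage of $O$ under $e_j$ has at least $\min\{n,\tau_j\}$ elements. Different orbits have disjoint preimages. Since $2^j<2r$, the number of orbits is at most
$$\max\{1,\ r/2^j\}\le 2r/2^j.$$
Fix one representative of each orbit. Every orbit of $G_j$ on $S_j\times S_j$ contains a pair whose first entry is a representative. Therefore
$$G_j\text{ has at most }2r^2/2^j\text{ orbits on }S_j\times S_j.\tag{5}$$
This also holds for $j=0$.

*Shortening a route.* Fix the pair of vertices to be merged. A *$j$-route* is a sequence of moves in $V\times V$ that leads from this pair to the diagonal. Three kinds of move are allowed:

- apply $e_j$ to both entries, free of charge;
- jump from a pair in $S_j\times S_j$ to a pair in the same $G_j$-orbit, free of charge;
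- apply any map to both entries, and pay its cost.

The *price* of a route is the total paid. Since $e_J$ is constant, there is a $J$-route of price zero.

We show that a $j$-route with $j\ge1$ can be turned into a $(j-1)$-route whose price is higher by at most $4nr$. Write every jump as a product of maps $ge_j$ with $\operatorname{cost}(g)\le\tau_j$. Then expand every occurrence of $e_j$ by (4), and pay for all the maps $g$ introduced in these two steps. This gives a $(j-1)$-route. Each new paid move costs at most $\tau_j$. It also starts at a pair in $S_{j-1}\times S_{j-1}$, because it either follows an application of $e_{j-1}$ or starts where a jump started.

Suppose two new paid moves start in the same $G_{j-1}$-orbit. Delete the part of the route from the first of them up to, but not including, the second, and insert a free jump. This removes at least one new paid move and adds no paid move. Repeat for as long as possible. By (5), the new paid moves that remain cost at most
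$$\frac{2r^2}{2^{j-1}}\cdot\frac{2^jn}{r}=4nr$$
in total, as required.

After $J$ such steps we have a $0$-route of price at most $4Jnr$. Its jumps are trivial. Whenever two free applications of $e$ end at the same pair, delete the closed walk between these two visits. At most $r^2$ free applications remain, and their total cost is at most $nr$. Composing all the moves gives the required map. ∎

### 3.2 Bounds on the length of the product

*Proof of Theorem 9.* Let $e$ be a selection of $A$ of rank at most $r$. Its cost is at most $n/r$. By Lemma 10 and the general bound $n^2$, any two vertices are identified by a map of cost $O(nr\lambda)$.

Since $1\le\lambda\le r$, we may apply Lemma 5 with $\kappa=16\sqrt{r/\lambda}$. We then merge the at most $\kappa$ remaining vertices two at a time. The result is a constant map of cost
$$O\bigl(n+nr^2/\kappa+\kappa\,nr\lambda\bigr)=O\bigl(nr^{3/2}\sqrt\lambda\bigr),$$
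and hence a product $P$ of this length with a positive column $i$.

The same argument, applied to the transposes and $B^T$, gives a product $P'$ with a positive row $j$. If $D$ is a product of length less than $n$ with $D_{ij}>0$, then $PDP'$ is positive. ∎

Combining Theorem 9 with (2) and (3) gives two classes for which the conjecture of [3] holds.

**Corollary 11.** *Let $\mathcal M\subset\mathcal P$ be primitive. Then $l(\mathcal M)=O(n^2)$ provided that some matrix of $\mathcal M$*

- *has rank at most $n^{2/3}(\log n)^{-1/3}$, or*
- *has at least $n^{1/3}(\log n)^{4/3}$ positive entries in every row and every column.*

We expect the true dependence on $r$ to be linear, but have not been able to prove it. The case $r=n$ of the following statement is the conjecture of [3].

**Conjecture 12.** *If $\mathcal M\subset\mathcal P$ is primitive and contains a matrix of rank at most $r$, then $l(\mathcal M)=O(nr)$.*

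Our last construction shows that no smaller order is possible.

**Example 13.** Let $2\le r<n$, and put $p=r-1$ and $s=n-r$. The $n$ vertices are $b_i$ for $i\in\mathbb Z/p\mathbb Z$, together with $c_1,\dots,c_s$ and $t$. Define two $0/1$ matrices by their edges:

- $A$ has the edges $b_i\to b_{i+1}$ for all $i$, the edges $c_j\to b_1$ for all $j$, and an edge from $t$ to every vertex;
- $B$ has a loop at every $b_i$, a loop at $t$, and the path $b_0\to c_1\to\cdots\to c_s\to t$.

Both matrices lie in $\mathcal P$. The matrix $A$ has only $r$ distinct rows, so its rank is at most $r$. The product $(B^{s+1}A)^p$ is positive, because every vertex can reach $t$ before the last factor and wait there.

Now take any positive word. For each $i$, follow a path from $b_i$ up to its first visit to $t$. Before that visit, after $\alpha$ occurrences of $A$, the path is either at $b_{i+\alpha}$, or at some $c_j$ with $i+\alpha\equiv0\pmod p$. Its last $s+1$ steps are $b_0\to c_1\to\cdots\to c_s\to t$, all under $B$. So the word contains a factor $B^{s+1}$ preceded by a number of $A$'s congruent to $-i$ modulo $p$. For different $i$ these factors are disjoint. The word therefore has length at least $p(s+1)$.

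**Corollary 14.** *For $2\le r<n$, there is a primitive pair $\mathcal M\subset\mathcal P$ that contains a matrix of rank at most $r$ and satisfies $l(\mathcal M)\ge(r-1)(n-r+1)$.*
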